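\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}_{x_0}}
\newcommand{\EE}{\mathbb{E}_{x_0}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Capa}{\mathrm{Cap}_K}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Hitting estimates via sublevel sets of the Martin potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Choi-Haslhofer estimate, which compares Brownian hitting probabilities with Martin capacity on manifolds with non-negative Ricci curvature. The hypotheses and constants are unchanged. Both inequalities come from one first entrance formula, and no second moment is computed. For the lower bound we show that the mass of a sublevel set of the Martin potential is at most linear in the level. The factor $1/2$ then appears as the area of a triangle.
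\end{abstract}
\maketitle

\section{Introduction}

Kakutani \cite{Kak} identified the compact subsets of $\mathbb{R}^n$, $n\geq 3$, that Brownian motion can hit as those of positive Newtonian capacity. Benjamini-Pemantle-Peres \cite{BPP} made this quantitative: once the Newtonian kernel is divided by its value at the starting point, capacity determines the hitting probability within a factor of two. Choi-Haslhofer \cite{CH} carried their estimate over to manifolds, and applied it to the singular sets of Einstein manifolds. The purpose of this note is to give a simpler proof of their hitting estimate.

Throughout, $(M^n,g)$ is a complete connected Riemannian manifold with
\begin{equation}
n\geq 3,\qquad \mathrm{Ric}\geq 0,
\end{equation}
and $p_t(x,y)=p_t(y,x)$ is the fundamental solution of $\partial_t-\Delta$. Brownian motion $X_t$ is the Markov process with transition density $p_t$ and initial point $x_0$. Its paths are continuous and exist for all time, see \cite{Hsu}. We take three facts from comparison geometry. The first is the Bishop-Gromov theorem that $\Vol(B(y,r))/r^n$ is nonincreasing in $r$. The other two are the bounds
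\begin{equation}\label{eq_heat}
\frac{1}{(4\pi t)^{n/2}}\,e^{-\frac{d(x,y)^2}{4t}}\leq p_t(x,y)\leq \frac{C_\gamma\,\omega_n}{(4\pi)^{n/2}\,\Vol(B(y,\sqrt t))}\,e^{-\frac{d(x,y)^2}{\gamma t}}
\end{equation}
of Cheeger-Yau \cite{CY} and Li-Yau \cite{LY}, respectively. Here $\omega_n$ is the volume of the Euclidean unit ball, and any $\gamma>4$ is admissible with a suitable $C_\gamma=C_\gamma(n)$. We fix a pair $(\gamma,C_\gamma)$ for which \eqref{eq_heat} holds.

The Martin kernel is
\begin{equation}
K(x,y)=\left(\frac{d(x_0,y)}{d(x,y)}\right)^{n-2}\quad (x\neq y),\qquad K(x,x)=\infty .
\end{equation}
A finite Borel measure $\nu$ on a compact set $A$ has potential and energy
\begin{equation}
U^\nu(x)=\int_A K(x,y)\,d\nu(y),\qquad I(\nu)=\int_A U^\nu\,d\nu,
\end{equation}
and the Martin capacity $\Capa(A)$ is the supremum of $1/I(\nu)$ over all probability measures on $A$. In this notation the result reads:

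\begin{theorem}[{Choi-Haslhofer \cite[Theorem 1.1]{CH}}]\label{thm_hit}
Let $A\subseteq M$ be compact, let $0<T\leq\infty$, and put
\begin{equation}
P=\PP[X_t\in A\textrm{ for some }0<t<T].
\end{equation}
Then
\begin{equation}
\frac{1}{2\Lambda}\Capa(A)\leq P\leq \Lambda\,\Capa(A),
\end{equation}
where, with $D=\mathrm{diam}(A\cup\{x_0\})$,
\begin{equation}
\Lambda=\frac{\omega_n}{v}\left(\frac{\gamma}{4}\right)^{\frac n2-1}C_\gamma\,
\frac{\int_0^\infty \xi^{\frac n2-2}e^{-\xi}\,d\xi}{\int_{D^2/4T}^\infty \xi^{\frac n2-2}e^{-\xi}\,d\xi},
\qquad
v=\inf_{y\in A\cup\{x_0\}}\frac{\Vol(B(y,\sqrt{2T}))}{(2T)^{n/2}}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item For finite $T$ we have $v>0$. For $T=\infty$ one reads $D^2/4T$ as zero and $v$ as $\lim_{r\to\infty}\Vol(B(x_0,r))/r^n$, which does not depend on the center. If this limit vanishes, then $\Lambda=\infty$. The theorem then says at most that sets of zero capacity are not hit, which follows from the case of finite $T$. Hence we assume $v>0$ from now on.
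\item On $\mathbb{R}^n$ the pair $(\gamma,C_\gamma)=(4,1)$ is admissible, and $T=\infty$ gives $\Lambda=1$. This is the case treated in \cite{BPP}.
\end{enumerate}
\end{remark}

\bigskip

The harder half of Theorem \ref{thm_hit} is the lower bound. In both \cite{BPP} and \cite{CH} it is proved by the second moment method. On a manifold, one averages normalized occupation times of $\eps$-balls against $\nu$, and bounds the correlation between two balls. One then has to pass to the limit $\eps\to0$, which requires uniform estimates for integrals of the Green function over small balls, see \cite[Claim 2.1]{CH}. We dispense with all of these steps by asking a different question: How much mass can a measure put where its own potential is small?

\begin{theorem}\label{thm_level}
In the setting of Theorem \ref{thm_hit}, every finite Borel measure $\nu$ on $A$ satisfies
\begin{equation}\label{eq_level}
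\nu(\{U^\nu<c\})\leq \Lambda P c\qquad\textrm{for all }c>0.
\end{equation}
\end{theorem}

Integrating \eqref{eq_level} in $c$ gives the lower bound of Theorem \ref{thm_hit} in one line. The slope $\Lambda P$ cannot be improved in general, as one sees from spherical shells, which are also the extremal sets in \cite{BPP}:

\begin{proposition}\label{prop_shell}
Let $M=\mathbb{R}^n$, $x_0=0$, $T=\infty$ and $A=\{1\leq|z|\leq R\}$ with $R>1$, so that $\Lambda=P=1$. Let $\nu$ be the probability measure on $A$ with density proportional to $|z|^{-n}$. Then
\begin{equation}
\nu(\{U^\nu<c\})\geq c-\frac{1}{\log R}\qquad\textrm{for all }0<c\leq 1.
\end{equation}
\end{proposition}

The ingredients of our argument have a history. The first entrance formula goes back to Hunt \cite{Hunt}, and our upper bound is a pointwise version of the argument in \cite{BPP,CH}. Restricting a measure to a sublevel set of its potential is a classical device. Doing so at all levels and integrating is borrowed from Grigor'yan-Verbitsky \cite[Lemma 2.5]{GV}, who combine it with a maximum principle to study nonlinear integral equations. The comparison with a nearest point of the support comes from the boundedness and continuity principles of potential theory, see \cite{Uga} and \cite[Chapter I]{Lan}. The two lower bounds for the distance in \eqref{eq_deps} also occur in \cite[Section 5]{BPP}. What appears to be new is that these devices yield the Martin capacity estimate with its exact constant. No result from these papers is assumed below.

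\bigskip

Section \ref{sec_proof} contains the proofs of Theorems \ref{thm_hit} and \ref{thm_level}. There we integrate \eqref{eq_heat} in time, and derive the first entrance formula by optional stopping. Used as an inequality, the formula gives the upper bound. Used as an equality, near a sublevel set of the potential, it gives \eqref{eq_level}. Section \ref{sec_euclid} contains the computation for Proposition \ref{prop_shell}.

\bigskip

\section{Proof of the hitting estimate}\label{sec_proof}

By \eqref{eq_heat} and Bishop-Gromov,
\begin{equation}\label{eq_gauss}
p_t(x,y)\leq\frac{\omega_nC_\gamma}{v\,(4\pi t)^{n/2}}\,e^{-\frac{d(x,y)^2}{\gamma t}}\qquad (x\in M,\ y\in A,\ 0<t<2T).
\end{equation}
Put $G_S(x,y)=\int_0^Sp_t(x,y)\,dt$. We integrate the lower bound in \eqref{eq_heat} with the substitution $\xi=d^2/4t$, and \eqref{eq_gauss} with the substitution $\xi=d^2/\gamma t$. With the convention $0^{2-n}=\infty$, the result is
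\begin{align}
G_S(x,y)&\geq a_S\,d(x,y)^{2-n} &&(x,y\in A\cup\{x_0\},\ 0<S\leq T),\label{eq_lower}\\
G_{2T}(x,y)&\leq b\,d(x,y)^{2-n} &&(x\in M,\ y\in A),\label{eq_upper}
\end{align}
where
\begin{equation*}
a_S=\frac{1}{4\pi^{n/2}}\int_{D^2/4S}^\infty\xi^{\frac n2-2}e^{-\xi}\,d\xi,\qquad
b=\frac{\omega_nC_\gamma}{4\pi^{n/2}v}\left(\frac\gamma4\right)^{\frac n2-1}\int_0^\infty\xi^{\frac n2-2}e^{-\xi}\,d\xi .
\end{equation*}
Note that $\Lambda=b/a_T$, and that $a_S\to a_T$ as $S\nearrow T$.

\begin{lemma}[first entrance formula]\label{lem_entrance}
For $y\in A$, $0<t<2T$ and any stopping time $\tau$,
\begin{equation}\label{eq_entrance}
\EE\left[p_{t-\tau}(X_\tau,y);\,\tau<t\right]\leq p_t(x_0,y).
\end{equation}
Equality holds if there is a constant $\eps>0$ such that $d(X_s,y)\geq\eps$ for all $s<\tau$.
\end{lemma}

\begin{proof}
By the Markov property and the semigroup law, $p_{t-s}(X_s,y)$ is a continuous martingale for $0\leq s<t$. Optional stopping at $\tau\wedge s$ gives
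\begin{equation*}
p_t(x_0,y)=\EE\left[p_{t-\tau}(X_\tau,y);\,\tau\leq s\right]+\EE\left[p_{t-s}(X_s,y);\,\tau>s\right].
\end{equation*}
As $s\nearrow t$, the first term increases to the left side of \eqref{eq_entrance}. The second term is non-negative, and under the extra hypothesis it tends to zero by \eqref{eq_gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hit}]
We begin with the upper bound. Fix $0<s<T$, let $\tau=\inf\{t\geq s:X_t\in A\}$, and consider the measure $\mu=\PP[X_\tau\in\cdot\,,\ \tau<T]$ on $A$. Integrate \eqref{eq_entrance} over $s<t<2T$. Since $2T-\tau\geq T$ when $\tau<T$, it follows from \eqref{eq_lower} that
\begin{equation}
a_T\int_A d(x,y)^{2-n}\,d\mu(x)\leq\EE\left[G_T(X_\tau,y);\,\tau<T\right]\leq\int_s^{2T}p_t(x_0,y)\,dt
\end{equation}
for every $y\in A$. The right side is finite by \eqref{eq_gauss}, so $\mu$ has no atoms. For $y\neq x_0$ we bound the right side by \eqref{eq_upper}, and get $\int_AK(x,y)\,d\mu(x)\leq\Lambda$. Integration against $d\mu(y)$ gives $I(\mu)\leq\Lambda\mu(A)$. Thus either $\mu(A)=0$ or
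\begin{equation}
\Capa(A)\geq\frac{\mu(A)^2}{I(\mu)}\geq\frac{\mu(A)}{\Lambda}.
\end{equation}
Since $\mu(A)\to P$ as $s\searrow0$, we obtain $P\leq\Lambda\,\Capa(A)$.

\bigskip

For the lower bound, let $\nu$ be a probability measure on $A$. Theorem \ref{thm_level}, proved below, gives
\begin{equation}
I(\nu)=\int_0^\infty\nu(\{U^\nu\geq c\})\,dc\geq\int_0^\infty(1-\Lambda Pc)_+\,dc=\frac{1}{2\Lambda P},
\end{equation}
with $1/0=\infty$. Taking the infimum over $\nu$, we obtain $\Capa(A)\leq2\Lambda P$.
\end{proof}

It remains to prove the sublevel estimate. We will stop the path at distance $\eps$ from the sublevel set, so that Lemma \ref{lem_entrance} holds with equality. To control the potential at the stopping point, we build this margin into the definition of the set.

\begin{proof}[Proof of Theorem \ref{thm_level}]
If $\nu$ has an atom at $x_0$, then $U^\nu(x_0)=\infty$. By inner regularity it therefore suffices to prove $\nu(E)\leq\Lambda Pc$ for every compact set $E\subseteq\{y\in A\setminus\{x_0\}:U^\nu(y)<c\}$. For $\eps>0$ put
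\begin{equation}\label{eq_deps}
d_\eps(y,z)=\max\left\{d(y,z)-\eps,\ \tfrac12d(y,z)\right\}
\end{equation}
and
\begin{equation}
F_\eps=\left\{y\in E\,:\,\int_E\left(\frac{d(x_0,z)}{d_\eps(y,z)}\right)^{n-2}d\nu(z)\leq c\right\}.
\end{equation}
This set is compact by Fatou's lemma. The integrand is at most $2^{n-2}K(y,z)$, and decreases to $K(y,z)$ as $\eps\searrow0$. Since $U^\nu<c$ on $E$, dominated convergence shows that $F_\eps$ increases to $E$.

Suppose that $d(x,F_\eps)\leq\eps$, and let $y\in F_\eps$ be a nearest point to $x$. For $z\in F_\eps$ we have $d(x,y)\leq\min\{\eps,d(x,z)\}$, so $d(x,z)\geq d_\eps(y,z)$ by the triangle inequality. Hence
\begin{equation}\label{eq_near}
\int_{F_\eps}K(x,z)\,d\nu(z)\leq c\qquad\textrm{whenever }d(x,F_\eps)\leq\eps.
\end{equation}

Now fix $0<S<T$, and let $\tau=\inf\{t\geq0:d(X_t,F_\eps)\leq\eps\}$. For $z\in F_\eps$, Lemma \ref{lem_entrance} holds with equality. Integrating it over $0<t<S$ and using \eqref{eq_lower} and \eqref{eq_upper}, we find
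\begin{equation}
\begin{aligned}
a_S\,d(x_0,z)^{2-n}\leq G_S(x_0,z)&=\EE\left[G_{S-\tau}(X_\tau,z);\,\tau<S\right]\\
&\leq b\,\EE\left[d(X_\tau,z)^{2-n};\,\tau<S\right].
\end{aligned}
\end{equation}
Multiply by $d(x_0,z)^{n-2}$ and integrate over $F_\eps$ against $\nu$. By \eqref{eq_near} with $x=X_\tau$, this yields
\begin{equation}
a_S\,\nu(F_\eps)\leq bc\,\PP[\tau<S]\leq bc\,\PP\big[d(X[0,S],E)\leq\eps\big].
\end{equation}
Both $X[0,S]$ and $E$ are compact, so as $\eps\searrow0$ the last probability decreases to $\PP[X[0,S]\cap E\neq\emptyset]$. This is at most $P$, because $x_0\notin E$ and $S<T$. Thus $a_S\,\nu(E)\leq bcP$, and letting $S\nearrow T$ gives $\nu(E)\leq\Lambda Pc$.
\end{proof}

\bigskip

\section{Euclidean case}\label{sec_euclid}

We close with the example showing that \eqref{eq_level} is sharp.

\begin{proof}[Proof of Proposition \ref{prop_shell}]
The measure $\nu$ is rotationally invariant, and its radial part is $d\rho/(\rho\log R)$ on $[1,R]$. By Newton's theorem, the mean of $K(y,\cdot)$ over the sphere $\{|z|=\rho\}$ is $\min\{1,\rho/|y|\}^{n-2}$. Hence, for $y\in A$,
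\begin{equation}
U^\nu(y)=\frac{\log(R/|y|)}{\log R}+\frac{1-|y|^{2-n}}{(n-2)\log R}.
\end{equation}
Under $\nu$ the first term is uniformly distributed on $[0,1]$, while the second is less than $1/\log R$. The assertion follows.
\end{proof}

\end{document}
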